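\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Sc}{\mathbb S}
\newcommand{\bl}{\mathfrak b}
\newcommand{\ep}{\varepsilon}

\title{The sharp bulk viscosity threshold for the isentropic compressible Navier--Stokes equations in the half-plane with ripped density and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

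\begin{document}
\maketitle

\begin{abstract}
We consider the isentropic compressible Navier--Stokes equations in the half-plane with a Navier slip condition. The initial density is only bounded and may vanish. Let the initial energy be at most $E$ and let $\|\nabla u_0\|_{L^2}^2\le M$, where $1\le E\le M$. If $2\mu+\lambda\ge D(E+\sqrt{E\ln M})$, we construct a global weak solution whose density stays within a factor two of its initial bounds. For every pair $(E,M)$, this conclusion fails when $2\mu+\lambda$ is a small multiple of the same quantity. Thus the triple exponential threshold of Wang, Wu and Zhong is replaced by the optimal one, which is linear in the energy. The main tool is a substitute for the maximum principle for the Lam\'e resolvent with a degenerate density, based on holomorphic test functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

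Let $\Omega=\{x\in\R^2:x_2>0\}$ and $\Gamma=\partial\Omega$. The density $\rho$ and velocity $u=(u^1,u^2)$ of a viscous isentropic gas in $\Omega$ satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla P=0,
\end{cases}
\end{equation}
where $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$ and $\nu\triangleq2\mu+\lambda\ge\mu$. For a fixed $\tilde\rho>0$ we impose
\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad(\rho,u)\to(\tilde\rho,0)\ \text{ as }|x|\to\infty,
\end{equation}
\begin{equation}\label{bc}
u^2=0,\qquad\partial_2u^1=u^1\qquad\text{on }\Gamma .
\end{equation}
With $\tilde P=P(\tilde\rho)$ and $G(\rho)=\rho\int_{\tilde\rho}^\rho(P(s)-\tilde P)s^{-2}ds$, the energy inequality reads
\begin{equation}\label{en}
\int_\Omega\Big(\frac12\rho|u|^2+G(\rho)\Big)dx+\int_0^t\D(u,u)\,ds\le C_0\triangleq\int_\Omega\Big(\frac12\rho_0|u_0|^2+G(\rho_0)\Big)dx,
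\end{equation}
where
\[
\D(v,v')\triangleq\int_\Omega(\nu\dv v\dv v'+\mu\curl v\curl v')\,dx+\mu\int_\Gamma v\cdot v'\,dx_1 .
\]

Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} constructed weak solutions of \eqref{ns} with large energy, but their theory gives no pointwise bound on the density. Such bounds are available for small energy; see Hoff \cite{H95,H05} and Huang, Li and Xin \cite{HLX}. Danchin and Mucha \cite{DM17,DM23} discovered that in two dimensions a large bulk viscosity can take the place of smallness; see also Liao and Zodji \cite{LZ}.

Wang, Wu and Zhong \cite{WWZ} treated the problem \eqref{ns}--\eqref{bc}. They assumed $0\le\rho_0\le\hat\rho$ and $C_0+\mu\|\nabla u_0\|_{L^2}^2+(\mu+\lambda)\|\dv u_0\|_{L^2}^2\le M_0$, and obtained a global weak solution with $\rho\le2\hat\rho$ when
\begin{equation}\label{old}
\lambda\ge\exp\Big\{(2+M_0)^{e^{D(1+C_0)^5}}\Big\}.
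\end{equation}
These hypotheses force $\dv u_0$ to be very small. Lei and Liang \cite{LL}, following Lei and Xiong \cite{LX}, removed that restriction. Their theorem requires $\nu$ to exceed an unspecified function of $C_0$ and $\|\nabla u_0\|_{L^2}$.

It remains to ask how large the bulk viscosity really has to be. We answer this question up to a constant factor, for all values of the energy and of $\|\nabla u_0\|_{L^2}$ in the large data range, and with vacuum allowed.

\subsection{Main results}

Unless a domain is shown, integrals and function spaces refer to $\Omega$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$ and $\|\cdot\|_\Gamma=\|\cdot\|_{L^2(\Gamma)}$. We set $\|v\|_\D=\D(v,v)^{1/2}$, $\widetilde H^1=\{v\in H^1:v^2|_\Gamma=0\}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
\dot f=f_t+u\cdot\nabla f,\qquad F=\nu\dv u-(P-\tilde P),\qquad\omega=\curl u=\partial_1u^2-\partial_2u^1 .
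\]
The Helmholtz projection is denoted by $\mathcal P$. The positive constants $C,c$ depend only on $\tilde\rho,\hat\rho,a,\gamma,\mu$. Weak solutions are understood as in \cite{H05,WWZ}.

\begin{definition}
A pair $(\rho,u)$ is a weak solution of \eqref{ns}--\eqref{bc} if $\rho-\tilde\rho\in C([0,\infty);H^{-1})$, $\rho u\in C([0,\infty);(\widetilde H^1)^*)$, $\nabla u\in L^2(0,\infty;L^2)$, $u^2|_\Gamma=0$, the initial data are attained, and
\[
\frac d{dt}\int\rho\phi=\int\rho\dot\phi,\qquad\frac d{dt}\int\rho u\cdot v=\int(\rho u\cdot\dot v+P\dv v)-\D(u,v)
\]
hold after integration in time, for all $C^1$ functions $\phi,v$ with bounded support in $x$ and $v^2|_\Gamma=0$.
\end{definition}

Given numbers $1\le E\le M$ and $\hat\rho\ge\tilde\rho$, we assume
\begin{equation}\label{data}
0\le\rho_0\le\hat\rho,\qquad u_0\in\widetilde H^1,\qquad C_0\le E,\qquad\|\nabla u_0\|^2\le M .
\end{equation}

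\begin{theorem}\label{t1}
There is $D=D(\tilde\rho,\hat\rho,a,\gamma,\mu)$ with the following property. If \eqref{data} holds and
\begin{equation}\label{lam}
2\mu+\lambda\ge D\big(E+\sqrt{E\ln M}\big),
\end{equation}
then \eqref{ns}--\eqref{bc} has a global weak solution which satisfies \eqref{en},
\begin{equation}\label{bounds}
\tfrac12\inf\rho_0\le\rho\le2\hat\rho\quad\text{a.e. in }\Omega\times(0,\infty),
\end{equation}
and
\begin{equation}\label{reg}
\begin{cases}
(\rho-\tilde\rho,\sqrt\rho u)\in C([0,\infty);L^2),\qquad u\in L^\infty(0,\infty;H^1),\\
\nabla^2\mathcal Pu,\ \nabla F,\ \sqrt\rho\dot u,\ \min\{1,t\}^{1/2}\nabla\dot u\in L^2(0,\infty;L^2),\\
\min\{1,t\}^{1/2}\sqrt\rho\dot u\in L^\infty(0,\infty;L^2).
\end{cases}
\end{equation}
\end{theorem}

The second result shows that only the constant in \eqref{lam} can be improved.

\begin{theorem}\label{t2}
There is $c_0=c_0(\tilde\rho,\hat\rho,a,\gamma,\mu)>0$ with the following property. Let $1\le E\le M$ and $\mu\le2\mu+\lambda\le c_0(E+\sqrt{E\ln M})$. Then there are data $\rho_0\equiv\tilde\rho$, $u_0\in C_c^\infty(\Omega)$ satisfying \eqref{data} for which no weak solution satisfies both \eqref{en} and \eqref{bounds}. If $E\le\ln M$, the upper bound in \eqref{bounds} fails.
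\end{theorem}

\begin{remark}
Under the hypotheses of \cite{WWZ} one may take $E=M=(1+\mu^{-1})(1+M_0)$. Hence all conclusions of \cite[Theorem 1.1]{WWZ} hold with \eqref{old} replaced by $\lambda\ge C(1+M_0)$. In \eqref{lam}, a bulk viscosity of order $E$ even allows $\|\nabla u_0\|$ and $\|\dv u_0\|$ to be as large as $e^E$.
\end{remark}

\begin{remark}
Theorem \ref{t2} concerns the bounds \eqref{bounds}; it does not assert blow-up. When $\ln M\ll E$, we do not know whether the upper bound alone survives below the threshold.
\end{remark}

\subsection{Strategy of the proof}

Along a particle path $X(t)$,
\begin{equation}\label{path}
\nu\frac d{dt}\ln\rho+P-\tilde P=-F .
\end{equation}
The pressure acts on the time scale $\nu$. It therefore suffices to show that $|\int_IF(X(t),t)dt|$ is a small multiple of $\nu$ whenever $|I|\le\nu$.

We start from Hoff's estimates for $\dot u$ \cite{H95}. We combine them with the Hardy space bound for Jacobians, as in \cite{LZ,LX,LL}, and put them in logarithmic form, as in \cite{HL,FJLL}. This gives the right bound for $\int_I\|\nabla F\|dt$. Passing from $\nabla F\in L^2$ to point values costs a factor $\sqrt{\ln\nu}$, and most of our work goes into removing it.

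The classical way to exploit cancellation in time is to compare $F$ with the material derivative of $\Delta^{-1}\dv(\rho u)$ \cite{VK,De,Li}. We split $F(X)$ into blocks of consecutive dyadic scales. In each block we replace $u$ in this potential by $u-\Rs_hu$, where $\Rs_h$ is the resolvent of $\rho^{-1}$ times the Lam\'e operator at a much finer scale $h$. The main error is then a Jacobian paired with a Green function of the resolvent problem.

For scalar uniformly elliptic equations in the plane, such Green functions lie in BMO \cite{CL}. Here we have a system whose coefficient $\rho$ may vanish. We use holomorphic functions of the combination $\text{flux}+i\,\text{vorticity}$ in place of truncations, and obtain a BMO bound and a locality property (Lemma \ref{hol}). After averaging in $h$, the errors of different blocks are summable (Lemma \ref{com}). Finally, the lengths of the blocks must follow the local Reynolds number in time. Lemma \ref{maj} shows that this can be arranged at an acceptable cost.

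Section 2 contains the estimates at a fixed time and Section 3 the a priori estimates. Sections 4 and 5 prove Theorems \ref{t1} and \ref{t2}.

\section{Preliminaries}
\subsection{Auxiliary results and inequalities}

We use the standard local theory and the continuation criterion in terms of the density. See \cite[Lemma 2.1]{WWZ} for the half-plane, and \cite{SZ,LX} for the arguments, which apply equally in the plane.

\begin{lemma}\label{loc}
Let $(\rho_0-\tilde\rho,u_0)\in H^2$ and $\inf\rho_0>0$, and let $u_0$ satisfy \eqref{bc}. Then \eqref{ns}--\eqref{bc} has a unique maximal strong solution $(\rho-\tilde\rho,u)\in C([0,T^*);H^2)$, with $\inf\rho(\cdot,t)>0$. If $T^*<\infty$, then $\rho$ is unbounded on $\Omega\times[0,T^*)$. The same holds for the Cauchy problem in $\R^2$, where higher Sobolev regularity of the data persists up to $T^*$.
\end{lemma}

Whenever a function is used on $\R^2$, it is extended by reflection. Densities, divergences, $F$ and first components of vectors are even in $x_2$; curls and second components are odd. For $v\in\widetilde H^1$ this gives $\|\nabla v\|_p\le C_p(\|\dv v\|_p+\|\curl v\|_p)$ for $1<p<\infty$. Put
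\begin{equation}\label{J}
J(v,w)=\dv v\dv w-\partial_iv^j\partial_jw^i=\dv(v\dv w-v\cdot\nabla w),
\end{equation}
which is a sum of two Jacobians, and
\[
[v]=\|\nabla v\|_4+\sqrt\nu\|\dv v\|_4+\|v\|_\Gamma .
\]

\begin{lemma}
Let $f\in H^1$, $v,w\in\widetilde H^1$ and $0\le\rho\le2\hat\rho$. Whenever the terms are defined,
\begin{gather}
\Big|\int fJ(v,w)\Big|\le C\|f\|_{BMO(\R^2)}\|\nabla v\|\|\nabla w\|\le C\|\nabla f\|\|\nabla v\|\|\nabla w\|,\label{clms}\\
\Big|\int_\Gamma f\,\partial_1(v^1w^1)\Big|\le C\|\nabla f\|[v][w].\label{bdy}
\end{gather}
If $v_B$ is the mean of $v$ over a disc $B\subset\R^2$ of radius $r$, then
\begin{equation}\label{mean}
|v_B|\Big(\int_B\rho\Big)^{1/2}\le\|\sqrt\rho v\|_{L^2(B)}+Cr\|\nabla v\|_{L^2(B)} .
\end{equation}
\end{lemma}
\begin{proof}
After reflection, \eqref{clms} is the theorem of \cite{CLMS} together with Hardy--BMO duality, as in \cite{LL}. Let $b_1,b_2$ be the Poisson extensions of $v^1|_\Gamma,w^1|_\Gamma$. By Stokes' formula the left side of \eqref{bdy} is at most $\|\nabla f\|\|\nabla(b_1b_2)\|$. We conclude by the classical bounds $\|b_1\|_4\le C\|v\|_\Gamma$ and $\|\nabla b_1\|_4\le C\|\nabla v\|_4$, and the same for $b_2$. Poincar\'e's inequality gives \eqref{mean}.
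\end{proof}

The next estimate has no lower order term involving the curl. This matters at large scales.

\begin{lemma}\label{ell}
Let $v\in H^2$ satisfy \eqref{bc}, let $f\in H^1$, and put $g=\nabla f+\mu\nabla^\perp\curl v$. Then
\[
\|\nabla f\|+\|\nabla\curl v\|\le C(\|g\|+\|\dv v\|).
\]
\end{lemma}
\begin{proof}
Let $b$ be the Poisson extension of $v^1|_\Gamma$. By \eqref{bc}, $q=\curl v+b$ vanishes on $\Gamma$. Pairing $g$ with $\nabla^\perp q$ gives $\mu\|\nabla q\|\le\|g\|$. Take the Fourier transform in $x_1$. Integration by parts in $x_2$ shows that
\[
\hat v^1(\xi,0)=\int_0^\infty e^{-|\xi|x_2}\big(\widehat{\curl v}-i\operatorname{sgn}\xi\,\widehat{\dv v}\big)dx_2 .
\]
Inserting $\curl v=q-b$, we get
\[
\Big(1+\frac1{2|\xi|}\Big)\hat v^1(\xi,0)=\int_0^\infty e^{-|\xi|x_2}\big(|\xi|^{-1}\partial_2\hat q-i\operatorname{sgn}\xi\,\widehat{\dv v}\big)dx_2 .
\]
Hence $|\xi|^{1/2}|\hat v^1(\xi,0)|\le C\|\partial_2\hat q\|_{L^2_{x_2}}+C\|\widehat{\dv v}\|_{L^2_{x_2}}$. Thus $\|\nabla b\|\le C(\|\nabla q\|+\|\dv v\|)$, and the lemma follows.
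\end{proof}

\subsection{Uniform estimates for the Lam\'e resolvent}

In this subsection $0<\inf\rho\le\rho\le2\hat\rho$. \emph{No constant depends on $\inf\rho$ or on $\nu$.} Let $\langle v,w\rangle=\int\rho v\cdot w$, with norm $\|\cdot\|_\rho$. The form $\D$ on $\widetilde H^1$ defines a nonnegative self-adjoint operator $\A$ for this scalar product. Its domain consists of the $v\in H^2$ satisfying \eqref{bc}, and $\rho\A v=-\nu\nabla\dv v-\mu\nabla^\perp\curl v$. For such $v$ we have $|v|=|\curl v|$ on $\Gamma$. So Lemma \ref{ell} and the inequality $\|f\|_4^2+\|f\|_\Gamma^2\le C\|f\|\|\nabla f\|$ give
\begin{equation}\label{A}
\nu\|\nabla\dv v\|\le C\big(\|\A v\|_\rho+\nu^{-1/2}\|v\|_\D\big),\qquad[v]^2\le C\|v\|_\D\big(\|\A v\|_\rho+\nu^{-1/2}\|v\|_\D\big).
\end{equation}

Sums over $h,r,s$ run over the set of scales $\Sc=\{2^{-j}\sqrt\nu:j\ge0\}$. For $h\in\Sc$ define
\begin{gather*}
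\Rs_h=(1+h^2\A)^{-1},\qquad\Pi_hv=h^2\nu\dv\Rs_hv,\qquad y_h(v)^2=\|v-\Rs_hv\|_\rho^2+h^2\|\Rs_hv\|_\D^2,\\
\sigma_h(v)=h\|\Rs_hv\|_\D+h^{3/2}[\Rs_hv],\qquad\delta_h(v)=h^{-1}\|v-\Rs_hv\|_\rho+h\nu^{-1/2}\|\Rs_hv\|_\D+h^{1/2}[\Rs_hv].
\end{gather*}
The number $y_h(v)^2$ is the minimum of $\|v-w\|_\rho^2+h^2\|w\|_\D^2$ over $w\in\widetilde H^1$. Hence it increases with $h$, and by \eqref{A},
\begin{equation}\label{y}
\|\nabla\Pi_hv\|\le Ch\delta_h(v),\qquad\sigma_h(v)+h\delta_h(v)\le Cy_h(v),\qquad y_h(v)\le\min\{\|v\|_\rho,h\|v\|_\D\}.
\end{equation}

\begin{lemma}
We have
\begin{equation}\label{sq}
\sum_h\sigma_h(v)^2\le C\|v\|_\rho^2,\qquad\sum_h\delta_h(v)^2\le C\|v\|_\D^2,
\end{equation}
and, for $h\le r$,
\begin{equation}\label{band}
\|\Rs_hv-\Rs_rv\|_\rho^2\le C\sum_{h\le s<r}\sigma_s(v)^2,\qquad\|\Rs_hv-\Rs_rv\|_\D^2\le C\sum_{h\le s<r}\delta_s(v)^2 .
\end{equation}
\end{lemma}
\begin{proof}
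Let $v_s$ be the spectral component of $v$ in $(s^{-2}/4,s^{-2}]$, or in $[0,s^{-2}]$ when $s=\sqrt\nu$. By \eqref{A} and the spectral theorem,
\[
[\Rs_hv_s]\le Cs^{-1/2}\|\Rs_hv_s\|_\D,\qquad\|\Rs_hv_s\|_\D\le C\min\{1,s^2/h^2\}\|v_s\|_\D,\qquad\|v_s\|_\D\le s^{-1}\|v_s\|_\rho .
\]
With $e_{hs}=\min\{h/s,s/h\}^{1/2}$ this yields $\sigma_h(v)\le C\sum_se_{hs}\|v_s\|_\rho$ and $\delta_h(v)\le C\sum_se_{hs}\|v_s\|_\D$. Young's inequality gives \eqref{sq}. Both parts of \eqref{band} follow from the inequality, for $x\ge0$,
\[
\Big(\frac1{1+h^2x}-\frac1{1+r^2x}\Big)^2\le\frac1{1+h^2x}-\frac1{1+r^2x}\le\sum_{h\le s<r}\frac{3s^2x}{(1+s^2x)^2}.\qedhere
\]
\end{proof}

Fix $X\in\overline\Omega$ and let $X^*$ be its mirror image. Write $B_r$ for the disc in $\R^2$ with centre $X$ and radius $r$. Let $\varphi_r$ be a nonnegative radial mollifier of width $r$, and put
\[
K^0_r=\nabla\Delta^{-1}(\varphi_r-\varphi_{2r}),\qquad K_r(x)=K^0_r(x-X)+K^0_r(x-X^*).
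\]
Then $K_r\in\widetilde H^1$ is curl-free and vanishes on $\Omega\setminus B_{2r}$. Moreover $|K_r|+r|\nabla K_r|\le C/r$ and
\[
\int f\dv K_r=(\varphi_r-\varphi_{2r})*f(X).
\]
A \emph{block} is a set $\bl=\{2^{-j}\sqrt\nu:in\le j<(i+1)n\}$, where $i\ge0$ is an integer and the \emph{length} $n$ is a power of $2$. We denote its largest element by $R$ and set
\[
K_\bl=\sum_{r\in\bl}K_r,\qquad\bl'=4^{-n}\bl\subset[8^{-n}R,4^{-n}R],\qquad\bl^*=[2^{-5n}R,2^{6n}R].
\]
Direct computation gives
\begin{equation}\label{K}
\|K_\bl\|\le C\sqrt n,\qquad\|\dv K_\bl\|_1\le C,\qquad\|\nabla K_\bl\|+\sup_s\|K_\bl\|^2_{L^2(\{x_2=s\})}\le C2^n/R .
\end{equation}

\begin{lemma}\label{hol}
Let $\bl$ be a block with $2^{12n}\le\nu$, and let $h\in\bl'$.

{\rm(a)} $\|\varphi_h*\Pi_hK_\bl\|_{BMO(\R^2)}\le C(1+\sigma_h(K_\bl))$.

{\rm(b)} Let $\xi\in L^2$ be a vector field whose extension is curl-free in $\R^2$ and divergence-free in $B_{4^nR}$. Then
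\[
\Big|\int\Pi_h\xi\,\dv K_\bl\Big|\le Cn^{7/16}\big(\sigma_h(\xi)+n^{-1/2}\|\xi\|\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: holomorphic test functions.} Let $\xi$ be $K_\bl$ or the field in (b). Put $k=\Rs_h\xi$, $V=\xi-k$ and $\sigma=\sigma_h(\xi)$. We rescale to $h=1$, replacing $\rho(x)$ by $\rho(hx)$ and each vector field $v(x)$ by $hv(hx)$. Then $4^n\le R\le8^n$, and $\Pi_h\xi$ becomes $\Pi=\nu\dv k$. The function $Q=\mu\curl k$ satisfies $Q=-\alpha k^1$ on $\Gamma$, where $\alpha>0$ is the rescaled friction coefficient. We have
\begin{equation}\label{h1}
\|\nabla k\|+\nu^{-1/2}\|\Pi\|+\|Q\|_\Gamma+\sqrt\alpha\|k\|_\Gamma\le C\sigma,\qquad\sigma+\|V\|_\rho+\|\nabla\Pi\|\le C\|\xi\| .
\end{equation}
The odd extension of $Q$ jumps across $\Gamma$. With the measure $f=-2\alpha k\,dx_1|_\Gamma$, we therefore have in $\R^2$
\[
\nabla\Pi+\nabla^\perp Q=-\rho V-f,\qquad\dv V=\dv\xi-\Pi/\nu,\qquad\curl V=-Q/\mu .
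\]
Let a subscript $\ep\in(0,1]$ denote convolution with $\varphi_\ep$, and identify $\R^2$ with $\mathbb C$. Put $H=\Pi_\ep+iQ_\ep$ and $g=(\rho V)_\ep+f_\ep$. Then $(\partial_1+i\partial_2)H=-g$ and $\|Q_\ep\|_\infty\le C\sigma/\ep$.

Let $\Phi$ be holomorphic near the strip $|\im\zeta|\le\|Q_\ep\|_\infty$ and real on the real axis. Suppose that on this strip
\[
|\Phi'|\le2,\qquad\re\Phi'\ge\tfrac12|\Phi'|-\iota,\qquad\text{for some }\iota\in[0,1].
\]
By the chain rule,
\begin{equation}\label{h2}
\nabla\re\Phi(H)+\nabla^\perp\im\Phi(H)=-\Phi'(H)g .
\end{equation}
Let $B$ be a disc or $\R^2$, let $B^+$ be its $1$-neighbourhood, and put
\[
\varsigma=\|\nabla\xi\|_{L^2(B^+)}+\sup_s\|\xi\|_{L^2(B^+\cap\{x_2=s\})} .
\]
If $B=\R^2$ we also require $\Phi(0)=0$, so that $\Phi(H)\in H^1(\R^2)$. Pairing \eqref{h2} with $V_\ep$ gives
\begin{equation}\label{h3}
\int_B(\Phi'(H)g)\cdot V_\ep+\frac1\mu\int_BQ_\ep\im\Phi(H)\le\mathcal I\triangleq\Big|\int_B\re\Phi(H)\dv V_\ep\Big|+2\int_{\partial B}|\Phi(H)||V_\ep| .
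\end{equation}
We bound the three contributions to the left side from below.

First, $Q_\ep\im\Phi(H)=Q_\ep^2\int_0^1\re\Phi'(\Pi_\ep+isQ_\ep)ds\ge-\iota Q_\ep^2$.

Next, let $d(x)^2=\int_{\R^2}\varphi_\ep(x-x')|V(x')-V_\ep(x)|^2dx'$. Then $\|d\|_{L^2(B)}\le C\ep(\sigma+\varsigma)$ and $|(\rho V)_\ep-\rho_\ep V_\ep|\le C\sqrt{\rho_\ep}\,d$. Hence
\[
(\Phi'(H)(\rho V)_\ep)\cdot V_\ep\ge\big(\tfrac14|\Phi'(H)|-\iota\big)\rho_\ep|V_\ep|^2-Cd^2,\qquad\rho_\ep|V_\ep|^2\le2(\rho|V|^2)_\ep+Cd^2 .
\]

Finally, in the term containing $f_\ep(x)=-2\alpha\int_\Gamma\varphi_\ep(x-x')k(x')dx_1'$ we write
\[
V_\ep(x)=-k(x')+(k(x')-k_\ep(x))+\xi_\ep(x).
\]
The first summand contributes at least $-2\iota\alpha\|k\|_\Gamma^2$. We have $\alpha|k|=|Q|$ on $\Gamma$ and $\|k(\cdot+e)-k\|_\Gamma\le C|e|^{1/2}\|\nabla k\|$ for $e\in\R^2$. So the other two contribute at most $C\sigma(\sqrt\ep\sigma+\varsigma)$ in absolute value.

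Inserting these bounds in \eqref{h3} and using \eqref{h1}, we obtain
\begin{equation}\label{h4}
\|\Phi'(H)(\rho V)_\ep\|_{L^2(B)}^2\le C\big(\mathcal I+\sqrt\ep\sigma^2+\sigma\varsigma+\varsigma^2+\iota\|\xi\|^2\big).
\end{equation}

\emph{Step 2: proof of (a).} Take $\xi=K_\bl$, $B=\R^2$ and $\ep=1$. Then $\varsigma\le C$ by \eqref{K}. Let $\eta=C_1(1+\sigma)$, with $C_1$ so large that $\|Q_\ep\|_\infty\le\eta/10$. Given a square, let $\tau$ be a median of $\Pi_\ep$ on it, and choose
\[
\Phi(\zeta)=\eta\tanh\frac{\zeta-\tau}\eta+\eta\tanh\frac\tau\eta .
\]
This is admissible with $\iota=0$, and $|\Phi(H)|\le2\min\{\eta,|H|\}$. By \eqref{K} and \eqref{h1}, $\mathcal I\le C(\eta+\sigma^2)$. Since $\|f_\ep\|_{L^2(\R^2)}\le C\sigma$, \eqref{h2} and \eqref{h4} give
\[
\|\nabla\Phi(H)\|_{L^2(\R^2)}^2\le C(\eta+\sigma^2)\le C\eta^2/C_1 .
\]
The function $\re\tanh((H-\tau)/\eta)$ has median zero on the square. Its modulus exceeds $1/2$ where $|\Pi_\ep-\tau|>\eta$. For $C_1$ large, Poincar\'e's inequality shows that this set fills at most a quarter of the square. By the John--Str\"omberg theorem \cite{St}, a function with this property on every square has BMO norm at most $C\eta$.

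\emph{Step 3: proof of (b).} Normalize $\|\xi\|=1$. The left side of (b) is at most $C\sqrt n$, so we may assume that $n$ is large. Put
\[
\ep=n^{-1/4},\qquad\sigma'=\sigma+n^{-1/2},\qquad\eta=n^{1/3}\sigma' .
\]
Since $\int(\operatorname{osc}_{\partial B_s}\Pi_\ep)^2ds/s\le C\|\nabla\Pi\|^2$, there is $s\in[4R,2^nR]$ such that $B=B_s$ satisfies
\begin{equation}\label{h5}
\operatorname{osc}_{\partial B}\Pi_\ep\le Cn^{-1/2}.
\end{equation}
Note that $s\le16^n$. As $\xi$ is harmonic in $B_{4^nR}$, we also have $\varsigma\le C2^{-n}$. Choose
\[
\Phi(\zeta)=\eta\Phi_0\Big(\frac{\zeta-\tau}\eta\Big),\qquad\Phi_0(\zeta)=\int_{-\infty}^\zeta\exp(-e^{-z})\,dz,\qquad\tau=\max_{\partial B}\Pi_\ep+3\eta\ln n .
\]
The argument $p+iq$ of $\Phi_0$ satisfies $|q|\le Cn^{-1/12}$. If $e^{-p}\le n^{1/24}$, then $|\arg\Phi_0'|\le1$. Otherwise $|\Phi_0'|\le\exp(-n^{1/24}/2)$. So $\Phi$ is admissible with $\iota=n^{-2}$. Moreover,
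\begin{equation}\label{h6}
|\Phi(H)|\le e^{-n^2}\ \text{ on }\partial B,\qquad\re\Phi(H)\ge\Pi_\ep-\tau-2\eta\ \text{ everywhere}.
\end{equation}
We claim that
\begin{equation}\label{h7}
\|\Phi'(H)(\rho V)_\ep\|_{L^2(B)}\le Cn^{-1/16}\sigma' .
\end{equation}
If $\int_{B^+}\rho\le2^{-n}$, this follows from $\|(\rho V)_\ep\|_{L^2(B)}\le C\ep^{-1}\|\rho V\|_{L^1(B^+)}\le C\ep^{-1}2^{-n/2}$. Otherwise \eqref{mean} and Poincar\'e's inequality give $|V_\ep|\le2^{Cn}$ on $\overline B$, so the boundary part of $\mathcal I$ is at most $2^{-n}$. Also $\|\Phi(H)\|_{L^2(B)}\le Cs(1+\|\nabla H\|)\le Cn16^n$. So the interior part of $\mathcal I$ is at most $Cn16^n\nu^{-1/2}\le C2^{-n}$. Now \eqref{h4} gives \eqref{h7}.

Let $1\le r\le2R$ and $K'=\nabla\Delta^{-1}\varphi_r(\cdot-X)$. This field is radial, so $\int_BK'\cdot\nabla^\perp\im\Phi(H)=0$. Its $L^2$ norm is at most $C\sqrt n$ on $B$ and at most $C$ on every line. By \eqref{h2}, \eqref{h6} and \eqref{h7},
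\[
\varphi_r*\re\Phi(H)(X)\le e^{-n^2}+\Big|\int_BK'\cdot\Phi'(H)g\Big|\le Cn^{7/16}\sigma' .
\]
Hence $\varphi_r*\Pi_\ep(X)\le\max_{\partial B}\Pi_\ep+Cn^{7/16}\sigma'$. Applying this to $-\xi$ gives the corresponding lower bound. Now take $r=2^{1-n}R$ and $r=2R$. For both, $|\varphi_r*(\Pi-\Pi_\ep)|\le C/r\le C2^{-n}$. Subtracting and using \eqref{h5} proves (b).
\end{proof}

For $u\in H^2\cap\widetilde H^1$ and $K\in L^2$, put $w=\Rs_hu$ and $k=\Rs_hK$, and define
\[
\mathcal C_h(u,K)=-h^2\D(k,u\cdot\nabla w)-h^2\D(w,u\cdot\nabla k).
\]

\begin{lemma}\label{com}
We have
\begin{equation}\label{c1}
|\mathcal C_h(u,K)|\le Ch^{-1}\|u\|_\D\,y_h(u)\,y_h(K).
\end{equation}
If $\bl$ is a block with $2^{12n}\le\nu$, then
\begin{equation}\label{c2}
\frac1n\sum_{h\in\bl'}|\mathcal C_h(u,K_\bl)|\le C\Big(n^{-1/20}\|u\|_\D^2+\sum_{s\in\bl^*}\delta_s(u)^2+\int_{\{x\in\R^2:\,|x-X|\in\bl^*\}}|\nabla u|^2\Big).
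\end{equation}
\end{lemma}
\begin{proof}
We have $\dv(u\cdot\nabla w)=\dv(u\dv w)-J(u,w)$ and $\curl(u\cdot\nabla w)=u\cdot\nabla\curl w+O(|\nabla u||\nabla w|)$, and likewise for $k$. Add the two terms of $\mathcal C_h$, integrate the transport terms by parts, and use \eqref{bdy} on $\Gamma$. This gives
\[
\mathcal C_h(u,K)=\int\Pi_hK\,J(u,w)+\int\Pi_hu\,J(u,k)+O\big(h^2\|\nabla u\|[w][k]\big).
\]
Now \eqref{c1} follows from \eqref{clms} and \eqref{y}.

For \eqref{c2}, normalize $\|u\|_\D=1$ and write $K=K_\bl$, $\Pi=\Pi_hK$, $\sigma_h=\sigma_h(K)$, $\delta_h=\delta_h(u)$. The last two terms above are $O(\sigma_h\delta_h)$. By \eqref{sq} and \eqref{K},
\begin{equation}\label{c3}
\frac1n\sum_{h\in\bl'}\sigma_h\le C,\qquad\frac1n\sum_{h\in\bl'}\sigma_h\delta_h\le Cn^{-1/2}.
\end{equation}
It remains to treat $\int\Pi J(u,w)$. Denote the sum and the integral on the right of \eqref{c2} by $\alpha_1^2$ and $\alpha_2^2$, and put $R_1=4^nR$.

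\emph{Fine scales.} Let $\bar u=\varphi_{2^{-4n}R}*u$. By \eqref{J},
\[
\Big|\int\Pi J(u-\bar u,w)\Big|\le C\|\nabla\Pi\|\|u-\bar u\|_4\|\nabla w\|_4\le C\sqrt n\,2^{-n/2}.
\]
The restriction of $\nabla u$ to $B_{2^{-5n}R}$ has $L^1$ norm at most $C2^{-5n}R$. Young's inequality therefore gives the first of the bounds
\begin{equation}\label{c4}
\|\nabla\bar u\|_{L^2(B_{8R_1})}\le\alpha_2+C2^{-n},\qquad\|\nabla w\|_{L^2(B_{4R_1})}\le C\alpha_1 .
\end{equation}
For the second, use \eqref{band} with $r=\min\{R_1,\sqrt\nu\}$ and note that $\|\nabla\Rs_ru\|_{L^2(B_{4R_1})}\le C\delta_r$.

\emph{The near part.} For $v\in\widetilde H^1$ let $v^{(r)}=\zeta_r(v-v_*)$. Here $\zeta_r$ is a standard cut-off, equal to $1$ on $B_r$ and supported in $B_{2r}$. The constant $v_*$ is the mean of $v$ on $B_{4r}\cap\Omega$, with its second component replaced by $0$ if $X_2\le2r$. Then $v^{(r)}\in\widetilde H^1$, and $\|\nabla v^{(r)}\|_p\le C\|\nabla v\|_{L^p(B_{4r})}$ for $p=2,4$. We split
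\[
J(\bar u,w)=J(\bar u^{(2R_1)},w^{(R_1)})+J(\bar u,w-w^{(R_1)}).
\]
Since $\|\Pi-\varphi_h*\Pi\|_4\le C\sqrt{nh}$, Lemma \ref{hol}(a), \eqref{clms} and \eqref{c4} yield
\[
\Big|\int\Pi J(\bar u^{(2R_1)},w^{(R_1)})\Big|\le C(\alpha_2+2^{-n})\big((1+\sigma_h)\alpha_1+\sqrt n\,\delta_h\big).
\]
The average of the right side over $h\in\bl'$ is at most $C(\alpha_2+2^{-n})\alpha_1$.

\emph{The far part.} Define the linear map $Tv=\nabla\Delta^{-1}J(\bar u,v-v^{(R_1)})$, where $J$ is extended evenly. It does not depend on $h$, and $\|Tv\|\le C\|v\|_\D$ by \eqref{clms}. The field $\xi=Tw$ satisfies the hypothesis of Lemma \ref{hol}(b). Also $\|\xi\|_\Gamma\le C\|\nabla\xi\|_{4/3}\le Ch^{-1/2}\delta_h$. Integrating by parts on both sides of $\langle K-k,\xi\rangle=\langle K,\xi-\Rs_h\xi\rangle$, we get
\[
\int\Pi\dv\xi+h^2\mu\int_\Gamma k\cdot\xi=\int\Pi_h\xi\,\dv K+h^2\mu\int_\Gamma\Rs_h\xi\cdot K .
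\]
Consequently
\begin{equation}\label{c5}
\Big|\int\Pi J(\bar u,w-w^{(R_1)})\Big|\le C\sigma_h\delta_h+Cn^{7/16}\big(\sigma_h(T\Rs_hu)+n^{-1/2}\big).
\end{equation}

To average the last term we use the Rademacher--Menshov argument. Enumerate $\bl'$ as $h_0<\dots<h_{n-1}$. Put $w_i=\Rs_{h_i}u$ and $i_l=2^l\lfloor i/2^l\rfloor$, so that
\[
w_i=w_0+\sum_{0\le l<\log_2n}(w_{i_l}-w_{i_{l+1}}).
\]
For fixed $l$, the increment is constant on each run of $2^l$ indices $i$. By \eqref{band} and \eqref{sq}, the squared $\D$-norms of its values on the different runs add up to at most $C$. Applying \eqref{sq} on each run gives $\sum_i\sigma_{h_i}(T(w_{i_l}-w_{i_{l+1}}))^2\le C$. The same bound holds for $w_0$. Hence
\[
\frac1n\sum_{h\in\bl'}\sigma_h(T\Rs_hu)\le Cn^{-1/2}(1+\ln n).
\]
So the average of \eqref{c5} is at most $Cn^{-1/20}$, which proves \eqref{c2}.
\end{proof}

\section{\textit{A priori} estimates}

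In this section $(\rho,u)$ is a strong solution on $[0,T]$ given by Lemma \ref{loc}, with data satisfying \eqref{data}. Differentiations in time are justified by difference quotients in the usual way.

\begin{proposition}\label{prop}
There is $D=D(\tilde\rho,\hat\rho,a,\gamma,\mu)$ such that, if \eqref{lam} holds and
\begin{equation}\label{hyp}
\rho\le2\hat\rho\quad\text{on }\Omega\times[0,T],
\end{equation}
then $\frac12\inf\rho_0\le\rho\le\frac74\hat\rho$ on $\Omega\times[0,T]$.
\end{proposition}

The proof follows Lemmas \ref{diff}--\ref{flux}. We assume \eqref{hyp} and \eqref{lam} with $D$ large, so that $\nu\ge DE$. Set
\begin{gather*}
Z=\nu^{-1}\|F\|^2+\mu\|\omega\|^2+\mu\|u\|_\Gamma^2+E/\nu,\qquad A_1=\|\sqrt\rho\dot u\|,\qquad A_2=\|\nabla\dot u\|,\\
W=A_1+Z,\qquad S=\frac{W^2}Z+\frac{A_2}{\sqrt Z}+\frac{|Z'|}Z,\qquad L=\nu+\ln M .
\end{gather*}
By \eqref{en} and \eqref{hyp}, $\|\rho-\tilde\rho\|^2+\|P-\tilde P\|^2\le CE$. Thus $Z$ is comparable to $\|u\|_\D^2+E/\nu$, and for every interval $I\subset[0,T]$,
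\begin{equation}\label{Z}
Z\ge1/\nu,\qquad\int_IZ\,dt\le CE\quad\text{if }|I|\le\nu .
\end{equation}
Writing $\tilde\rho=\rho+(\tilde\rho-\rho)$ and using $\|v\|_4^2\le C\|v\|\|\nabla v\|$, we also get
\begin{equation}\label{L2}
\|v\|\le C\big(\|\sqrt\rho v\|+\sqrt E\|\nabla v\|\big),\qquad v\in H^1 .
\end{equation}
The momentum equation reads $\rho\dot u=\nabla F+\mu\nabla^\perp\omega$. Since $\omega=-u^1$ on $\Gamma$,
\begin{equation}\label{weak}
\int\rho\dot u\cdot v+\int(F\dv v+\mu\omega\curl v)+\mu\int_\Gamma u^1v^1=0,\qquad v\in\widetilde H^1 .
\end{equation}

\begin{lemma}\label{diff}
There is a function $Y(t)$ with $cW^2\le Y\le CW^2$ such that
\begin{equation}\label{d}
\|\nabla u\|_4^2\le C\sqrt ZW,\qquad Z'+A_1^2\le CZ^2,\qquad Y'+cA_2^2\le CZY .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Z}, $\|\dv u\|\le C\sqrt{Z/\nu}\le CZ$. So Lemma \ref{ell} gives $\|\nabla F\|+\|\nabla\omega\|\le CW$. Interpolation and $\nu^{-3/2}\|P-\tilde P\|_4^2\le CZ^{3/2}$ then yield
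\begin{equation}\label{d1}
\|\nabla u\|_4^2+\sqrt\nu\|\dv u\|_4^2+\nu^{-1/2}\|F\|_4^2+\|u\|_\Gamma^2\le C\sqrt ZW .
\end{equation}
We have $\dot u\in\widetilde H^1$ and
\begin{equation}\label{d2}
\dv\dot u=\frac{\dot F}\nu+(\dv u)^2-\frac{\gamma P}\nu\dv u-J(u,u),\qquad\curl\dot u=\dot\omega+\omega\dv u .
\end{equation}
Taking $v=\dot u$ in \eqref{weak}, we find
\begin{equation}\label{d3}
\frac12Z'+A_1^2=\int FJ(u,u)+\int\dv u\,\Big(\frac{(\gamma-1)P+\tilde P}\nu F-\frac{F^2}{2\nu}-\frac\mu2\omega^2\Big).
\end{equation}
By \eqref{clms} and \eqref{d1} the right side is at most $CZW$. This proves the second inequality in \eqref{d}.

Next, differentiate \eqref{weak} in time for a field with $\dot v=0$, and then take $v=\dot u$ at the given instant. We obtain
\[
\frac12(A_1^2)'+\int(\dot F\dv\dot u+\mu\dot\omega\curl\dot u)+\mu\|\dot u\|_\Gamma^2=-\int FJ(u,\dot u)-\mu\int_\Gamma\dot u^1u^1\partial_1u^1+O(\|\nabla u\|_4^2A_2).
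\]
By \eqref{clms}, \eqref{bdy} and \eqref{d1}, the right side is $O(\sqrt ZWA_2)$. (The proof of \eqref{bdy} does not use the term $\sqrt\nu\|\dv v\|_4$ in $[v]$.) On the left we insert \eqref{d2} and use
\[
\int\dot FJ(u,u)=\frac d{dt}\int FJ(u,u)-2\int FJ(u,\dot u).
\]
With $N^2=\nu^{-1}\|\dot F\|^2+\mu\|\dot\omega\|^2$, this gives
\begin{equation}\label{d4}
\frac d{dt}\Big(\frac12A_1^2-\int FJ(u,u)\Big)+N^2\le C(N+A_2)\sqrt ZW .
\end{equation}
By \eqref{d2}, $A_2\le C(N+\sqrt ZW)$. Moreover $|\int FJ(u,u)|\le CZW$ and $(Z^2)'\le CZ^3$. Hence $Y=\frac12A_1^2-\int FJ(u,u)+C_2Z^2$ has the required properties for $C_2$ large.
\end{proof}

\begin{lemma}\label{small}
Let $0<\ell\le1$ and $0\le c_r\le1$. Then, for every $X\in\overline\Omega$,
\[
\Big|\sum_{r\le\ell}c_r\int F\dv K_r\Big|\le C\big(A_1+\ell A_2+\ell^{1/2}\|\nabla u\|_4\big).
\]
\end{lemma}
\begin{proof}
Take for $v$ in \eqref{weak} a partial sum of $\sum c_rK_r$. It is curl-free, and in $\Omega$ it is supported in $B=B_{2\ell}$ and bounded by $C/|x-X|$. Hence $\|v\|_{4/3}\le C\ell^{1/2}$ and $\int\rho|v|\le C(\int_B\rho)^{1/2}$. Writing $\dot u=(\dot u-\dot u_B)+\dot u_B$, and using the Sobolev--Poincar\'e inequality and \eqref{mean}, we get $|\int\rho\dot u\cdot v|\le C(A_1+\ell A_2)$. On $\Gamma$, the function $v^1$ is odd in $x_1-X_1$. So we may replace $u^1$ by $u^1-u^1(X_1,0)$ in the boundary term, and Morrey's inequality bounds it by $C\ell^{1/2}\|\nabla u\|_4$.
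\end{proof}

\begin{lemma}\label{int}
There is $t_*\in(0,1)$ such that $\int_0^{\min\{t_*,T\}}\|F\|_\infty dt\le1$, and such that for every interval $I\subset[t_*,T]$ with $|I|\le\nu$,
\[
\sup_IZ\le e^{CL},\qquad\int_IS\,dt\le CL .
\]
\end{lemma}
\begin{proof}
By \eqref{L2}, $Z(0)\le C\nu M$. By \eqref{Z}, every unit interval contains a time at which $Z\le CE$. Gronwall's inequality applied to \eqref{d} on unit intervals gives
\begin{equation}\label{crude}
\sup_{[0,T]}\big(Z+\min\{1,t\}W^2\big)+\int_0^{\min\{1,T\}}(W^2+tA_2^2)\,dt\le e^{CL}.
\end{equation}
Lemma \ref{small} with $c_r=1$ and $\ell=t^{1/4}$ gives, for $t\le1$,
\[
\|F\|_\infty\le C\big(A_1+t^{1/4}A_2+\|\nabla u\|_4+t^{-1/4}\|F\|\big).
\]
The integral of the right side up to time $t_*$ is at most $e^{CL}t_*^{1/4}$. We take $t_*=e^{-C_3L}$ with $C_3$ large. On $[t_*,T]$ we then have $|\ln Z|+|\ln Y|\le CL$. Divide the differential inequalities in \eqref{d} by $Z$ and $Y$, and note that $|Z'|\le CZ^2-Z'$. By \eqref{Z},
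\[
\int_I\Big(\frac{W^2}Z+\frac{|Z'|}Z+\frac{A_2^2}{W^2}\Big)dt\le CL .
\]
Finally, $A_2/\sqrt Z\le A_2^2/W^2+W^2/Z$.
\end{proof}

Fix a closed interval $I$ as in Lemma \ref{int}, and put
\[
\theta=\sqrt{E/L},\qquad\ell(t)=\theta Z(t)^{-1/2}.
\]
Then $\theta\le1$, $\ell\le1$, $|\ell'|\le S\ell$ and $\int_I\ell^{-2}dt\le CL$. We use the operators of Section 2.2 with the density $\rho(t)$, and abbreviate $y_h=y_h(u(t))$. By \eqref{y},
\begin{equation}\label{yb}
y_h\le\sqrt{2E},\qquad y_h\le Ch\sqrt Z\le Ch/\ell .
\end{equation}

Let $K$ be a time-dependent field, and put $w=\Rs_hu$, $k=\Rs_hK$. Then
\[
\langle u-w,K\rangle=\langle u-w,K-k\rangle+h^2\D(w,k).
\]
The right side is stationary with respect to $w$ and $k$, so their time derivatives drop out when we differentiate it. Using the continuity equation and then the equations for $w$ and $k$, we find
\begin{equation}\label{id}
\frac d{dt}\langle u-w,K\rangle=\langle\dot u,K-k\rangle+\langle u-w,\dot K\rangle+\mathcal C_h(u,K).
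\end{equation}
For $K=u$ the left side is $(y_h^2)'$. So \eqref{c1} and \eqref{yb} imply
\begin{equation}\label{lip}
|y_h'|\le CW .
\end{equation}

The number $y_r$ plays the role of a Reynolds number at scale $r$. Long blocks will be needed on the set
\[
\mathcal E=\{(s,t)\in\Sc\times I:\ 1\le s/\ell(t)\le y_s(t)^2\}.
\]
For $r>0$ and $t\in I$ define
\[
m_r(t)=\sup_{(s,t')\in\mathcal E}y_s(t')^{1/2}\Big(\frac{rs}{r^2+s^2+|t-t'|}\Big)^3,
\]
with $m_r=0$ if $\mathcal E$ is empty.

\begin{lemma}\label{maj}
We have $m_r\le CE^{1/4}$, $r|\partial_rm_r|\le3m_r$ and $r^2|\partial_tm_r|\le3m_r$. If $(r,t)\in\mathcal E$, then $m_r(t)\ge\frac18(r/\ell(t))^{1/4}$. Moreover,
\begin{equation}\label{m}
\sup_I\sum_rm_r+\int_I\sum_r\frac{m_r}{r^2}\,dt\le CL .
\end{equation}
\end{lemma}
\begin{proof}
Only \eqref{m} needs proof. Let $q\in[1,\sqrt{2E}]$ be a power of $2$, and let $\mathcal E_q$ be the part of $\mathcal E$ where $q\le y_s<2q$. Since $W\le S$, we can divide $I$ into at most $CL/q$ intervals $I'$ with $\int_{I'}W\le cq$. For small $c$, \eqref{lip} shows that every $y_s$ varies by at most $q/2$ on $I'$.

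Suppose that $\mathcal E_q$ has points with time in $I'$, and let $s_0$ be the smallest of their scales. Then $y_{s_0}\ge q/2$ on all of $I'$. By \eqref{yb}, $Z\ge cq^2/s_0^2$ and $\ell\le Cs_0/q$ on $I'$. The first bound gives $|I'|\le Cs_0^2$. The second shows that every scale $s$ of such a point satisfies $s_0\le s\le4q^2\ell\le Cqs_0$. So at most $C(1+\ln q)$ scales occur.

The contribution to $m_r(t)$ of one scale $s$ and one interval $I'$ is at most
\[
C\sqrt q\Big(\frac{rs}{r^2+s^2+|t-t_0|}\Big)^3,
\]
with any fixed $t_0\in I'$. For this function the left side of \eqref{m} is at most $C\sqrt q$. The total is at most $CL\sum_qq^{-1/2}(1+\ln q)\le CL$.
\end{proof}

\begin{lemma}\label{flux}
For every particle path $X(t)$ and every interval $I\subset[0,T]$ with $|I|\le\nu$,
\[
\Big|\int_IF(X(t),t)\,dt\Big|\le C\sqrt{EL}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{int} we may assume $I\subset[t_*,T]$. We centre the fields $K_r$ at $X(t)$ and put
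\[
\mathcal T=S+\ell^{-2}+\sum_r\frac{m_r}{r^2},\qquad\text{so that}\quad\mathcal T\ge\max\{1,Z\},\qquad\int_I\mathcal T\,dt\le CL .
\]

\emph{Step 1: a partition of the scales.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $\kappa_r=10^{-3}\log_2(1+m_r)$. For a block $\bl$ let $q_\bl=1$ if $n=1$, and $q_\bl=\chi(n^{-1}\min_{r\in\bl}\kappa_r)$ otherwise. Let $\hat\bl\supset\bl$ be the block of length $2n$, and set
\[
c_\bl=(q_\bl-q_{\hat\bl})\,\chi(R/\ell)\ge0,\qquad c_r=\sum_{\bl\ni r}c_\bl .
\]
By telescoping, $0\le c_r\le1$, and $c_r=1$ for $r\ge\ell$.

Call $\bl$ \emph{active} at time $t$ if $c_\bl(t)>0$. In that case $R>\ell/2$ and $\min_{\hat\bl}\kappa_r<2n$, and either $n=1$ or $\min_\bl\kappa_r>n/2$. Doubling $r$ changes $\kappa_r$ by at most $3\cdot10^{-3}$. Hence an active block satisfies
\begin{equation}\label{act}
(n-1)/3\le\kappa_r\le3n\qquad\text{for all }r\in\bl^* .
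\end{equation}
This has three consequences. The intervals $\bl^*$ of the active blocks have bounded overlap. For $D$ large, $2^{12n}\le CE\le\nu$. Finally,
\begin{equation}\label{act2}
2^{4n}\le C(1+m_R)^{1/8}\le C(R^2\mathcal T)^{1/8}.
\end{equation}
All sums over $\bl$ below run over active blocks; note that $c_\bl'=0$ almost everywhere on $\{c_\bl=0\}$.

We decompose
\begin{equation}\label{dec}
F(X)=\varphi_{2\sqrt\nu}*F(X)+\sum_{r\le\ell}(1-c_r)\int F\dv K_r+\sum_\bl c_\bl\int F\dv K_\bl .
\end{equation}
The first term is $O(\sqrt Z)$. Since $\|\nabla u\|_4\le C\sqrt ZS^{1/4}$, Lemma \ref{small} shows that the second is $O(\sqrt{Z\mathcal T}+\theta S)$.

\emph{Step 2: the correctors.} Define
\[
\psi_\bl=\frac1n\sum_{h\in\bl'}\langle u-\Rs_hu,K_\bl\rangle,\qquad U_\bl=\max_{h\in\bl'}\frac{y_h}h .
\]
We apply \eqref{id} with $K=K_\bl$. By \eqref{weak}, \eqref{K} and $\|k\|_\D\le C\sqrt n/h$,
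\[
\langle\dot u,K_\bl-k\rangle=-\int F\dv K_\bl+O\big(2^{4n}\sqrt Z(R^{-1}+R^{-1/2})\big).
\]
Let $\beta=10^{-6}$. Morrey's inequality and interpolation give $|u(x)-u(x')|\le C\sqrt Z(S|x-x'|^2)^\beta$ in $\R^2$. The material derivative of $K_r^0(\cdot-X)$ is $(u-u(X))\cdot\nabla K_r^0(\cdot-X)$, and similarly for $X^*$. Since $h\le4^{-n}R$,
\[
|\langle u-w,\dot K_\bl\rangle|\le Cy_h\sqrt Z(SR^2)^\beta2^n/R\le C2^{-n}U_\bl\sqrt Z(SR^2)^\beta .
\]
Therefore
\begin{equation}\label{cor}
\Big|\int F\dv K_\bl+\psi_\bl'\Big|\le C2^{4n}\sqrt Z(R^{-1}+R^{-1/2})+C2^{-n}U_\bl\sqrt Z(SR^2)^\beta+\frac1n\sum_{h\in\bl'}|\mathcal C_h(u,K_\bl)| .
\end{equation}

\emph{Step 3: summing the errors.} By \eqref{act2} and $R>\ell/2$, the first terms on the right of \eqref{cor} add up to at most
\[
C\sqrt Z\,\mathcal T^{1/8}(\ell^{-3/4}+\ell^{-1/4})\le C\sqrt{Z\mathcal T}.
\]
Put $j=\log_2(2R/\ell)>0$. Call an active block \emph{long} if $n\ge10^{-5}j$, and \emph{short} otherwise.

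There are at most $C$ long blocks of any given length $n$, and $n$ runs over powers of $2$. By \eqref{c2}, \eqref{sq} and the bounded overlap, the third terms of the long blocks add up to at most $CZ$.

If $\bl$ is short, then $(R,t)\notin\mathcal E$. Otherwise Lemma \ref{maj} would give $\kappa_R\ge10^{-3}(\frac{j-1}4-3)>3n$, contradicting \eqref{act}. Thus $y_h\le y_R\le2^{j/2}$ for $h\in\bl'$, and
\[
U_\bl\le2^{j/2+3n}/R\le C2^{-j/3}/\ell .
\]
By \eqref{c1}, the third term of a short block is at most $C\sqrt j\,2^{-j/3}\sqrt Z/\ell$. These terms add up to at most $C\sqrt{Z\mathcal T}$.

For blocks of both kinds, $2^{-n}U_\bl\le C2^{-10\beta j}/\ell$. So the second terms in \eqref{cor} add up to at most $C\sqrt Z\ell^{-1}(S\ell^2)^\beta\le C\sqrt{Z\mathcal T}$.

It remains to account for the variation of the weights. By \eqref{yb} and Lemma \ref{maj},
\[
|\psi_\bl|\le CR\sqrt Z,\qquad|c_\bl'|\le C2^{4n}R^{-2}+CS\,\mathbf 1_{\{\ell/2\le R\le\ell\}} .
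\]
Hence $\sum_\bl|c_\bl'\psi_\bl|\le C(\sqrt{Z\mathcal T}+\theta S)$. Collecting these estimates in \eqref{dec}, we obtain
\begin{equation}\label{main}
\Big|F(X(t),t)+\frac d{dt}\sum_\bl c_\bl\psi_\bl\Big|\le C\big(\sqrt{Z\mathcal T}+\theta S\big).
\end{equation}
By \eqref{Z}, the integral of the right side over $I$ is at most $C\sqrt{EL}$.

\emph{Step 4: the size of the total corrector.} We show that $|\sum_\bl c_\bl\psi_\bl|\le C\sqrt{EL}$ at each time in $I$. As $\ell\ge e^{-CL}$ and $2^n\le\nu$, at most $CL$ scales belong to active blocks. Write
\[
\sum_\bl c_\bl\psi_\bl=\Big\langle u,\sum_rc_r(K_r-\Rs_rK_r)\Big\rangle+\sum_\bl\frac{c_\bl}n\sum_{h\in\bl'}\sum_{r\in\bl}\langle\Rs_ru-\Rs_hu,K_r\rangle .
\]
By \eqref{act} and \eqref{m}, $\sum_\bl n^2\le C\sum_{c_r>0}(1+\kappa_r)\le CL$. So \eqref{band}, \eqref{sq} and the bounded overlap bound the second term by
\[
C\sum_\bl n\Big(\sum_{s\in\bl^*}\sigma_s(u)^2\Big)^{1/2}\le C\sqrt{EL}.
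\]
For the first term it suffices to prove the almost orthogonality estimate
\begin{equation}\label{gram}
|\langle K_r,K_s\rangle|+|\langle\Rs_rK_r,\Rs_sK_s\rangle|\le C\sqrt{r/s},\qquad r\le s .
\end{equation}
The bound for $\langle K_r,K_s\rangle$ is immediate. For the other, let $v=\Rs_r\Rs_sK_s$ and $B=B_{2s}$. Then
\[
\|v\|_\rho+s\|\nabla v\|\le C\|K_s\|_\rho\le\frac Cs\Big(\int_B\rho\Big)^{1/2}\le C .
\]
By \eqref{mean}, $|v_B|\le C/s$, and so $\|v\|_{L^4(B)}\le Cs^{-1/2}$. Thus $|\langle K_r,v\rangle|\le C\|K_r\|_{4/3}s^{-1/2}\le C\sqrt{r/s}$. This proves \eqref{gram}. Integrating \eqref{main} over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{lam}, $\sqrt{EL}\le\sqrt{E\nu}+\sqrt{E\ln M}\le2\nu/\sqrt D$. Lemma \ref{flux} therefore gives, with $\epsilon=C/\sqrt D$,
\[
\Big|\int_{t_1}^{t_2}F(X(t),t)\,dt\Big|\le\epsilon(\nu+t_2-t_1),\qquad0\le t_1<t_2\le T .
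\]
Choose $D$ so large that $\epsilon\le\min\{\ln\frac76,\ P(\frac32\tilde\rho)-\tilde P,\ \tilde P-P(\frac34\tilde\rho)\}$.

Suppose that, along a path, $\rho=\frac32\hat\rho$ at time $t_1$ and $\rho\ge\frac32\hat\rho$ on $[t_1,t_2]$. Then $P-\tilde P\ge\epsilon$ on this interval, and \eqref{path} gives $\rho\le\frac32\hat\rho e^\epsilon\le\frac74\hat\rho$ at time $t_2$. Similarly, suppose that $\rho=\frac34\inf\rho_0$ at time $t_1$ and $\rho\le\frac34\inf\rho_0\le\frac34\tilde\rho$ on $[t_1,t_2]$. Then $\rho\ge\frac34e^{-\epsilon}\inf\rho_0\ge\frac12\inf\rho_0$ at time $t_2$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By reflection, truncation and mollification, choose $\rho_0^j\in\tilde\rho+H^2$ with $\inf\rho_0\le\rho_0^j\le\hat\rho$, $\inf\rho_0^j>0$ and $\|\rho_0^j-\rho_0\|\to0$. The domain of $\A$ is dense in $\widetilde H^1$. So there are $u_0^j\in H^2$ satisfying \eqref{bc} with $u_0^j\to u_0$ in $H^1$. For large $j$ these data satisfy \eqref{data} with $(2E,2M)$ in place of $(E,M)$, which changes the right side of \eqref{lam} by a bounded factor. After enlarging $D$, Lemma \ref{loc}, Proposition \ref{prop} and a continuity argument give global strong solutions. They satisfy \eqref{en}, \eqref{bounds} and \eqref{crude}, and by \eqref{L2} the velocities are bounded in $L^\infty(0,\infty;H^1)$.

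We next obtain the integral bounds of \eqref{reg} on the whole half-line. For the rest of this section, constants may depend on $\nu,E,M$, but not on $j$ or on time. Put $W_0=A_1+\|u\|_\D$. By Lemma \ref{ell},
\[
\|\nabla F\|+\|\nabla\omega\|+\|\nabla^2\mathcal Pu\|\le CW_0 .
\]
If $g\in C^1([0,2\hat\rho])$ and $g(\tilde\rho)=0$, the continuity equation gives
\begin{equation}\label{g}
\int g(\rho)\dv u\,dx=-\frac d{dt}\int\rho\int_{\tilde\rho}^\rho\frac{g(s)}{s^2}\,ds\,dx ,
\end{equation}
and the differentiated quantity is bounded by $C\|\rho-\tilde\rho\|^2$. Since $Z$ is bounded, the right side of \eqref{d3} has the form $\int g(\rho)\dv u+O(\|u\|_\D W_0)$. Hence $\int_0^\infty W_0^2dt\le C$, and so $\int_0^\infty\|F\|_4^4dt\le C$. Taking $g=(P-\tilde P)^3$ in \eqref{g} and using Young's inequality, we get $\int_0^\infty\|P-\tilde P\|_4^4dt\le C$. Therefore $\int_0^\infty\|\nabla u\|_4^4dt\le C$. The computation leading to \eqref{d4} now gives
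\[
\frac d{dt}\Big(\frac12A_1^2-\int FJ(u,u)\Big)+cA_2^2\le C\big(W_0^2+\|\nabla u\|_4^4\big).
\]
Integrating over $t\ge1$ and using \eqref{crude}, we obtain $\int_0^\infty\min\{1,t\}A_2^2dt\le C$.

All the norms in \eqref{reg} are thus bounded uniformly in $j$. The passage to the limit uses only these bounds and \eqref{bounds}, and is the standard one of \cite{H05,Li} and \cite[Section 4]{WWZ}. Along a subsequence, the velocities converge locally uniformly for $t>0$, and the densities converge strongly by the effective viscous flux argument. The limit is a weak solution satisfying \eqref{en}, \eqref{bounds} and \eqref{reg}.\qed

\section{Proof of Theorem \ref{t2}}

We first construct rotationally symmetric examples in $\R^2$ and then place them far from the wall.

\emph{Step 1: an identity at the origin.} Take $\rho_0\equiv\tilde\rho$ and a rotationally symmetric $u_0\in C_c^\infty(\R^2)$ with energy at most $E'$. The smooth solution of Lemma \ref{loc} has the form $\rho=\rho(r,t)$, $u=v(r,t)e_r+w(r,t)e_\theta$, and the origin is a particle path. Suppose that $\rho\le2\hat\rho$ for $t<\min\{1,T^*\}$. Then $T^*>1$. The radial momentum equation is
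\[
\partial_rF=(\rho v)_t+\partial_r(\rho v^2)+\rho(v^2-w^2)/r .
\]
Let $\zeta(r)$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put $\Psi(t)=\int_0^1\zeta\rho v\,dr$. Multiplying by $\zeta$, integrating and using \eqref{path}, we get
\begin{equation}\label{rad}
\begin{split}
\nu\ln\frac{\rho(0,t)}{\tilde\rho}+\int_0^t(P-\tilde P)(0,s)\,ds={}&\Psi(t)-\Psi(0)+\int_0^t\!\!\int_0^1\zeta'F\,dr\,ds\\
&+\int_0^t\!\!\int_0^1\rho\Big[\Big(\frac\zeta r-\zeta'\Big)v^2-\frac\zeta rw^2\Big]dr\,ds .
\end{split}
\end{equation}
Here $\|\dv u\|_{L^2(\R^2)}^2=2\pi\int_0^\infty(|\partial_rv|^2+v^2/r^2)r\,dr$, and the time integral of this quantity is at most $E'/\nu$. So for $t\le1$ the term containing $v^2$ lies in $[0,CE'/\nu]$, and the term containing $F$ is $O(\sqrt{\nu E'})$. Moreover, for $T_1\le1$ there is $t\in[T_1/2,T_1]$ with $|\Psi(t)|\le C\sqrt{E'/(\nu T_1)}$. We always evaluate \eqref{rad} at such a time.

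\emph{Step 2: a converging flow.} Suppose that $1\le E'\le\min\{E,\ln M\}$ and $\nu\le c_1\sqrt{E'\ln M}$. Since $\nu\ge\mu$, the number $M$ is large when $c_1$ is small. Let $\ep=M^{-1/4}$. Choose $0\le f\in C_c^\infty(\ep,\frac12)$ with $f=1$ on $[2\ep,\frac14]$ and $f+r|f'|\le C$, and put
\[
u_0=-c\Big(\frac{E'}{\ln M}\Big)^{1/2}\frac{f(r)}re_r .
\]
For small $c$, the energy is at most $E'$ and $\|\nabla u_0\|_{L^2(\R^2)}^2\le\ep^{-2}\le M$. Also $-\Psi(0)\ge c\sqrt{E'\ln M}$, and $w\equiv0$ by uniqueness. If $\rho\le2\hat\rho$ up to time $\min\{1,T^*\}$, then \eqref{rad} with $T_1=1$ gives
\[
c\sqrt{E'\ln M}\le C(\nu+\sqrt{\nu E'})\le C(c_1+\sqrt{c_1})\sqrt{E'\ln M}.
\]
This is false for small $c_1$. So $\sup\rho(\cdot,t_1)>2\hat\rho$ for some $t_1<T^*$.

\emph{Step 3: a vortex.} Suppose that $\nu_0\le\nu\le c_2E$. Take $E'=E$ and $u_0=c\sqrt Ef(r)e_\theta$, where $0\le f\in C_c^\infty(0,\frac18)$ is fixed and nonzero. For small $c$, both the energy and $\|\nabla u_0\|^2_{L^2(\R^2)}$ are at most $E$. Assume that $\frac12\tilde\rho\le\rho\le2\hat\rho$ up to time $\min\{1,T^*\}$, and put
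\[
\eta(r,t)=\zeta\Big(\frac8{\pi\tilde\rho}\int_{|x|<r}\rho\,dx\Big).
\]
This function is transported by the flow and supported in $\{r\le\frac12\}$, and $|\nabla\eta|\le C$. Testing the momentum equation with the divergence-free field $\eta x^\perp$ gives
\[
\Big|\frac d{dt}\int_{\R^2}\rho\eta rw\,dx\Big|=\mu\Big|\int_{\R^2}\omega\curl(\eta x^\perp)\,dx\Big|\le C\|\omega\|_{L^2(\R^2)} .
\]
Hence $\int_{\R^2}\rho\eta rw\,dx\ge c\sqrt E-C\sqrt{tE}$. By the Cauchy--Schwarz inequality, $\int_0^{1/2}\rho w^2dr/r\ge cE$ for $t\le T_1$, where $T_1$ is a small constant. Now \eqref{rad} and $\rho(0,t)\ge\tilde\rho/2$ yield
\[
cE\le C\big(\nu+\sqrt{\nu E}+E/\nu\big).
\]
This is false for large $\nu_0$ and small $c_2$. So $\rho(\cdot,t_1)$ leaves $[\frac12\tilde\rho,2\hat\rho]$ for some $t_1<T^*$.

These two examples cover the range of Theorem \ref{t2} when $c_0$ is small. If $E\le\ln M$, then $\nu\le2c_0\sqrt{E\ln M}$, and Step 2 applies with $E'=E$. If $E>\ln M$, then $\nu\le2c_0E$, and Step 3 applies unless $\nu<\nu_0$. In that last case $M\ge E\ge\mu/(2c_0)$ is so large that Step 2 applies with $E'=1$.

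\emph{Step 4: transfer to the half-plane.} Now $\nu,E,M$ are fixed, and constants may depend on them. Let $(\varrho,\bar u)$ be the plane solution just constructed. On $[0,t_1]$ the pair $(\varrho-\tilde\rho,\bar u)$ is continuously differentiable with values in every $H^m(\R^2)$, and $\inf\varrho>0$. Translate the half-plane to $\Omega_j=\{x_2>-j\}$ and keep the same initial data.

Suppose that for every large $j$ there is a weak solution $(\rho_j,u_j)$ in $\Omega_j$ satisfying \eqref{en} and \eqref{bounds}. In the situation of Step 2 we assume only the upper bound in \eqref{bounds}. The field $v_j=\zeta(2|x|/j)\bar u$ has compact support in $\Omega_j$. The pair $(\varrho,v_j)$ solves \eqref{ns} up to errors that tend to zero in $L^\infty(0,t_1;L^2(\R^2))$. Put
\[
\mathcal H_j(t)=\int_{\Omega_j}\Big(\frac12\rho_j|u_j-v_j|^2+G(\rho_j)-G(\varrho)-G'(\varrho)(\rho_j-\varrho)\Big)dx .
\]
Since the densities are bounded, $\mathcal H_j$ controls $\|\rho_j-\varrho\|^2$, where norms are now taken over $\Omega_j$. The relative energy inequality \cite{FJN} gives
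\[
\mathcal H_j(t)+\int_0^t\|u_j-v_j\|_\D^2\,ds\le o(1)+C\int_0^t\Big(\mathcal H_j+\big(\|\rho_j-\varrho\|+o(1)\big)\|u_j-v_j\|\Big)ds .
\]
By \eqref{L2} and the inequalities of Young and Gronwall, $\mathcal H_j\to0$ in $L^\infty(0,t_1)$. So $\varrho$ obeys the bounds assumed for $\rho_j$ on $[0,t_1]$. This contradicts Step 2 or Step 3, and Theorem \ref{t2} follows.\qed

\begin{thebibliography}{99}\small
\bibitem{CL} S. Chanillo and Y. Y. Li, Continuity of solutions of uniformly elliptic equations in $\R^2$, Manuscripta Math. 77 (1992), 415--433.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem{DM17} R. Danchin and P. B. Mucha, Compressible Navier--Stokes system: large solutions and incompressible limit, Adv. Math. 320 (2017), 904--925.
\bibitem{DM23} R. Danchin and P. B. Mucha, Compressible Navier--Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023), 3437--3492.
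\bibitem{De} B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, Comm. Partial Differential Equations 22 (1997), 977--1008.
\bibitem{FJLL} X. Fan, S. Jiang, J. Li and B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech. 14 (2012), 717--730.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
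\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, J. Math. Fluid Mech. 7 (2005), 315--338.
\bibitem{HL} X. Huang and J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016), 123--154.
\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.
\bibitem{LL} Q. Lei and W. Liang, Global existence and incompressible limit for the two-dimensional compressible Navier--Stokes equations in a half-space with large initial data and vacuum, arXiv:2605.29632.
\bibitem{LX} Q. Lei and C. Xiong, Global existence and incompressible limit of the Cauchy problem for 2D compressible Navier--Stokes equations with large bulk viscosity and large initial data, arXiv:2507.02497.
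\bibitem{LZ} X. Liao and S. M. Zodji, Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, Rev. Mat. Iberoam. 41 (2025), 2167--2214.
\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{St} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, Indiana Univ. Math. J. 28 (1979), 511--544.
\bibitem{SZ} Y. Sun and Z. Zhang, A blow-up criterion of strong solutions to the 2D compressible Navier--Stokes equations, Sci. China Math. 54 (2011), 105--116.
\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.
\bibitem{WWZ} S. Wang, G. Wu and X. Zhong, Global weak solutions and incompressible limit to the isentropic compressible Navier--Stokes equations in the half-plane with ripped density and large initial data, arXiv:2507.03505.
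\end{thebibliography}

\end{document}
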